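# Near-Optimal Quantum Arithmetic for Directly Embedded Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the number of oracle calls needed for entrywise arithmetic on arrays stored directly in quantum amplitudes. Any polynomial of degree $d$ in $m$ arrays that is bounded by one can be loaded exactly, divided by $1+\delta$, with $md\,\delta^{-1/4}\log^{O(1)}(2m/\delta)$ calls. In the worst case $\Omega(md\,\delta^{-1/4})$ calls are necessary. The best previous bounds uniform in all three parameters were $O(md\,\delta^{-1/2})$ and $\Omega(md)$, and the exponent $1/4$ was known for fixed $m$ and $d$. The main tool is a sum-of-squares representation whose degree in each variable depends only polylogarithmically on the number of variables.

## 1 Introduction, motivation and main results

A library of array operations lets one design quantum algorithms without descending to single gates, provided that each operation has a known price. Manzano et al. [M+21] proposed such a library for the *direct embedding*, in which the amplitudes store the entries of an array rather than their square roots. Their sums, products and shifts can be composed into any polynomial. However, each addition shrinks the amplitudes by a constant factor, so the result can be exponentially smaller than unitarity requires. In this paper we determine what it costs to avoid that loss.

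We consider $m$ arrays $(f_{kj})_{0\le j<J}$ with entries in $[-1,1]$. As in [M+21, Appendix A], they are loaded by controlled rotations
$$
O_k=\sum_{j}\begin{pmatrix}\cos\theta_{kj}&-\sin\theta_{kj}\\ \sin\theta_{kj}&\cos\theta_{kj}\end{pmatrix}\otimes|j\rangle\langle j|,\qquad \theta_{kj}=\arccos f_{kj}. \tag{1}
$$
A *query* applies one of $I,O_1^{\pm1},\dots,O_m^{\pm1}$, selected by a control register. Gates independent of the data are free. A circuit $W$ *loads* a function $F$ if, for all arrays,
$$
(\langle0|\otimes I)\,W\,(|0\rangle\otimes I)=\sum_jF(f_{1j},\dots,f_{mj})\,|j\rangle\langle j| .
$$
Let $\operatorname{cost}(m,d,\delta)$ be the least number of queries that suffices to load $F/(1+\delta)$, for every $J$ and every complex polynomial $F$ of total degree at most $d$ with $|F|\le1$ on $[-1,1]^m$. Small values of $\delta$ matter when results are combined, since a product of $s$ of them loses a factor $(1+\delta)^s$.

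Throughout, $c,C,\delta_0$ are positive absolute constants, and logarithms are in base two.

**Theorem 1.** *For all $m,d\ge1$ and $0<\delta\le1$,*
$$\operatorname{cost}(m,d,\delta)\le C\,md\,\delta^{-1/4}\log^C(2m/\delta).$$
*For $m\ge3$, $d\ge4$ and $0<\delta\le\delta_0$,*
$$\operatorname{cost}(m,d,\delta)\ge c\,md\,\delta^{-1/4}.$$

For a fixed number of arrays the logarithm can be removed.

**Theorem 2.** *For all $m,d\ge1$ and $0<\delta\le1$, we have $\operatorname{cost}(m,d,\delta)\le C\,m^{7/4}\log(2m)\,d\,\delta^{-1/4}$.*

Let us compare these results with earlier work. For one array, singular value transformation gives cost $O(d)$ [GSLW19]; see [GMF21, RR23] for its use on amplitudes. Constructions for several variables appear in [RC22, BSS23, JWYZ26, Low26]. The closest work is by Wang et al. [W+26], who treat arbitrary block encodings of commuting Hermitian matrices.

| | Upper bound | Lower bound |
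|---|---|---|
| [W+26], uniform in $m,d,\delta$ | $O(md\,\delta^{-1/2})$ | $\Omega(md)$ |
| [W+26], fixed $m,d$ | $O_{m,d}(\delta^{-1/4})$ | $\Omega_{m,d}(\delta^{-1/4})$ |
| Theorem 1, uniform in $m,d,\delta$ | $\tilde O(md\,\delta^{-1/4})$ | $\Omega(md\,\delta^{-1/4})$ |

The oracles (1) are a special case of theirs. Hence their upper bounds apply to arrays, where they are the best we know of, and our lower bound applies to their model.

The exponent $1/4$ also governs sum-of-squares certificates on the hypercube. This was announced, with formal proofs, by Blomenhofer et al. [B+26], with constants depending on the dimension and the degree. Its analytic ancestor is the decomposition of Fefferman and Phong [FP78]. Our contribution is the joint dependence on $m$, $d$ and $\delta$.

The construction is a pipeline with three steps. In Section 2 we load the angles $\theta_{kj}$ into a constant number of noisy registers. In Section 3 we express the missing probability $(1+\delta)^2-|F|^2$ as a square built from those registers. In Section 4 we extract the result exactly. The examples of Section 5 prove the lower bound, and Appendix A proves Theorem 2.

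## 2 Data loading

Our circuits touch the register $|j\rangle$ only through queries, so we fix $j$ and write $\theta=(\theta_1,\dots,\theta_m)$. If the auxiliary qubit is in a suitable eigenvector of the rotations, $O_k^{\pm1}$ acts as the phase $e^{\pm i\theta_k}$. The target becomes
$$p(\theta)=F(\cos\theta_1,\dots,\cos\theta_m).$$

We write $\|x\|=\max_k|x_k|$ and use $|x|$ for the Euclidean norm. A trigonometric polynomial $g$, possibly vector valued, has *degree* at most $d$ if its frequencies have $\ell_1$ norm at most $d$. Bernstein's inequality along a line gives
$$
|D^ig(\theta)[u,\dots,u]|\le(d\|u\|)^i\,\|g\|_\infty . \tag{2}
$$

Fix integers $n\ge1$ and $r\ge3+\log m$. Let
$$\varphi(u)=\gamma\Big(\frac1n\sum_{l=0}^{n-1}e^{ilu}\Big)^r,\qquad \varphi_\theta(y)=\prod_k\varphi(y_k-\theta_k),$$
where $\gamma>0$ normalises $\varphi$ in $L^2[-\pi,\pi]$. The state $\varphi_\theta$ lies in the span $\mathcal H$ of the functions $e^{il\cdot y}$ with $0\le l_k<rn$. It is obtained from $\varphi_0$ by applying the phases $e^{-il\cdot\theta}$, which takes at most $mrn$ queries. This is a form of unbiased phase estimation; compare [ACGN23].

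A *sample* is a random point $Y=\theta+\xi$ of the torus with density $|\varphi_\theta|^2$. The coordinates of $\xi\in[-\pi,\pi]^m$ are independent and symmetric, and their law does not depend on $\theta$.

The bracket defining $\varphi$ has modulus at least $\pi/4$ for $|u|\le1/n$, and at most $\pi/(n|u|)$ on $[-\pi,\pi]$. Hence $|\varphi(u)|^2\le\frac n2(4/(n|u|))^{2r}$. Integration and a union bound give
$$
\Pr(|\xi_k|>a/n)\le(4/a)^{2r-1},\qquad \mathbb E\|\xi\|^4\le C/n^4 . \tag{3}
$$

If $n\ge Cd$, then (2) and (3) show that the map $g\mapsto\mathbb Eg(\cdot+\xi)$ is within $1/2$ of the identity on trigonometric polynomials of degree at most $d$. Inverting it, we can write each of them as
$$
g(\theta)=\mathbb E\,\tilde g(Y),\qquad\|\tilde g\|_\infty\le2\|g\|_\infty . \tag{4}
$$

**Definition.** Let $\mathbf Y$ consist of six independent samples, and let $Y'$ be a further independent sample. A *sampled square of height $B$* is a function
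$$\theta\mapsto\mathbb E_{\mathbf Y}\big|\mathbb E_{Y'}H(\mathbf Y,Y')\big|^2,$$
where $H$ is a Borel function with values in a finite-dimensional Hilbert space and $|H|\le B$.

## 3 Quantum arithmetic

In this section we show that a nonnegative trigonometric polynomial becomes a sampled square of small height once a small constant is added. One sample reduces the problem to a cubic Taylor polynomial. The difficulty is that samples are accurate only coordinate by coordinate, so Euclidean estimates lose powers of $m$.

Fix $\Lambda\ge2$. We write $A\lesssim B$ for $A\le C\log^C(m\Lambda)\,B$. A form and its symmetric multilinear form share a letter, and $e_k$ denotes a coordinate vector. We use two standard facts.

* **(P1)** For independent uniform signs $\epsilon_k$ and vectors $v_k$ in a Hilbert space, $|\sum\epsilon_kv_k|\le\tau(\sum|v_k|^2)^{1/2}$ except with probability at most $2e^{-\tau^2/2}$ [Pin94, Theorem 3.5].
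* **(P2)** Suppose that each of $M$ random variables is Gaussian, or bilinear in two independent standard Gaussian vectors, and has second moment at most $\sigma^2$. Then their largest modulus has fourth moment at most $C\sigma^4\log^4(2M)$. This follows from hypercontractivity [Jan97, Chapter 5].

All choices below are specified by first-order conditions on finitely many real parameters. They can therefore be made semialgebraic, and hence Borel, in those parameters.

### 3.1 Division of a cubic form

Let $Q$ be a quadratic form and $T$ a cubic form on $\mathbb R^m$ with
$$
|v|^2/m\le Q(v)\lesssim\Lambda\|v\|^2,\qquad|T(v)|\lesssim\sqrt{Q(v)}\,\|v\|^2 . \tag{5}
$$
Applying the polarisation identity to vectors of norm one, and rescaling, gives
$$
|T(w,v,v')|\lesssim\sqrt{Q(w)}\|v\|\|v'\|+\sqrt{Q(v)}\|w\|\|v'\|+\sqrt{Q(v')}\|w\|\|v\| . \tag{6}
$$

Call a symmetric matrix $\Gamma$ *admissible* if $\Gamma\succeq I$ and $\Gamma_{kk}\le2$ for all $k$. Simultaneous diagonalisation gives a basis $(u_i)$ with
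$$\Gamma=\sum_iu_iu_i^{\mathsf T},\qquad Q(u_i,u_j)=\lambda_i\delta_{ij}.$$
Since $1\le|u_i|^2\le2m$, we have $\lambda_{\max}/\lambda_{\min}\lesssim m^2\Lambda$.

**Lemma 3.** *For every admissible $\Gamma$,*
$$A^2:=\sum_{i,j,k}\frac{T(u_i,u_j,u_k)^2}{\lambda_i+\lambda_j+\lambda_k}\lesssim1 .$$

*Proof.* Assume $A>0$ and use coordinates in the basis $(u_i)$. The original norm $\|\cdot\|$ is then the largest modulus of $m$ linear functionals, whose squared lengths are $\Gamma_{kk}\le2$. Put
$$S_{ijk}=\frac{T_{ijk}}{\lambda_i+\lambda_j+\lambda_k},\qquad\Sigma_{ii'}=\sum_{j,k}S_{ijk}S_{i'jk}.$$
Then $\langle T,S\rangle=A^2$ and, by symmetry, $\operatorname{tr}(Q\Sigma)=A^2/3$.

Let $s_l=2^{-l}\operatorname{tr}\Sigma$, and let $\Pi_l$ be the spectral projection of $\Sigma$ onto the eigenvalues greater than $s_l$. Thus $\Pi_0=0$. Put $\Delta_l=\Pi_l-\Pi_{l-1}$. As $T$ and $S$ are symmetric, $\langle T,(\Pi_l^{\otimes3}-\Pi_{l-1}^{\otimes3})S\rangle$ is a sum of three terms
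$$\langle T,(\Delta_l\otimes\Pi\otimes\Pi')S\rangle=\mathbb E\,T(w,\Pi g,\Pi'g'),\qquad w=\Delta_lS(\cdot,g,g').$$
Here $\Pi,\Pi'\in\{\Pi_l,\Pi_{l-1}\}$, and $g,g'$ are independent standard Gaussian vectors.

The covariance of $w$ is $\Delta_l\Sigma$, which is at most $\Sigma$ and at most $2s_lI$. Also $\Pi\preceq\Sigma/s_l$. With (P2) we obtain
$$\mathbb EQ(w)\le A^2,\qquad\mathbb E\|w\|^4\lesssim s_l^2,\qquad\mathbb EQ(\Pi g)\le A^2/s_l,\qquad\mathbb E\|\Pi g\|^4\lesssim1,$$
and likewise for $\Pi'g'$. By (6) and Hölder's inequality, each term is $\lesssim A$, because the powers of $s_l$ cancel.

In Hilbert–Schmidt norm, $|S-\Pi_l^{\otimes3}S|\le3\sqrt{m2^{-l}}\,|S|$ and $|T||S|\le A^2\sqrt{\lambda_{\max}/\lambda_{\min}}$. So for some $l\lesssim1$ we have $|\langle T,S-\Pi_l^{\otimes3}S\rangle|\le A^2/2$. Summing the first $l$ differences gives $A^2/2\lesssim A$. ∎

**Lemma 4.** *There are a symmetric bilinear map $R:\mathbb R^m\times\mathbb R^m\to\mathbb R^m$ and a norm $\|v\|_*=\max_{a\in\mathcal A}|a\cdot v|$ with the following properties, where $N(w,v,v')=Q^{1/2}w\cdot R(v,v')$.*

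1. *The set $\mathcal A$ contains the $e_k$, has $\lesssim m^3$ elements, and satisfies $|a|\le2$ for all $a\in\mathcal A$.*
2. *$N(v,v,v)=T(v)$.*
3. *$N$ satisfies (6) with $\|\cdot\|_*$ in place of $\|\cdot\|$.*
4. *$\sum_k|R(v,e_k)|^2\lesssim\|v\|^2$.*

*Proof.* First fix an admissible $\Gamma$. Let $P_l$ be the projection, in the basis $(u_i)$, onto those $u_i$ with $\lambda_i<2^l\lambda_{\min}$. Then $P_0=0$ and $P_{l_0}=I$ for some $l_0\lesssim1$. Put $D_l=P_l-P_{l-1}$. As in a paraproduct [Bon81], let $N_\Gamma$ be the symmetrisation in $v,v'$ of
$$\sum_{l=1}^{l_0}\big[T(D_lw,P_lv,P_lv')+T(D_lw,P_lv,P_{l-1}v')+T(D_lw,P_{l-1}v,P_{l-1}v')\big].$$
This determines $R_\Gamma$. Let $\mathcal A_\Gamma$ consist of the rows of the matrices $P_l$ in the standard basis.

Property 1 holds because $P_lP_l^{\mathsf T}\preceq P_l\Gamma P_l^{\mathsf T}\preceq\Gamma$. Property 2 holds because the sum telescopes on the diagonal. Property 3 follows from (6), since neither $P_l$ nor $D_l$ increases $Q$.

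Moreover, $N_\Gamma(u_i,u_j,u_k)$ has modulus at most $3|T(u_i,u_j,u_k)|$, and it vanishes unless $\lambda_j,\lambda_k\le2\lambda_i$. The vectors $Q^{1/2}u_i/\sqrt{\lambda_i}$ are orthonormal, so Lemma 3 gives
$$
\sum_{j,k}|R_\Gamma(u_j,u_k)|^2=\sum_{i,j,k}\frac{N_\Gamma(u_i,u_j,u_k)^2}{\lambda_i}\le45A^2\lesssim1 . \tag{7}
$$

To obtain property 4 we average over $\Gamma$. Define $W_\Gamma\succeq0$ by $v^{\mathsf T}W_\Gamma v=\sum_k|R_\Gamma(v,e_k)|^2$. For any random $v\in\{\pm1\}^m$, the matrix $\Gamma=I+\mathbb Evv^{\mathsf T}$ is admissible and dominates both $I$ and $\mathbb Evv^{\mathsf T}$. Hence $\mathbb E\,v^{\mathsf T}W_\Gamma v$ is at most the left side of (7).

By the minimax theorem, some convex combination $W$ of the $W_\Gamma$ satisfies $v^{\mathsf T}Wv\lesssim1$ on $\{\pm1\}^m$, and therefore on $[-1,1]^m$. By Carathéodory's theorem, $m^2+1$ terms suffice. Let $R$ be the same combination of the $R_\Gamma$, and let $\mathcal A$ be the union of the corresponding $\mathcal A_\Gamma$. All four properties follow by convexity. ∎

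### 3.2 Cubic polynomials

For a polynomial $f$ of degree at most two, $f(b,b')$ denotes the symmetric biaffine function with $f(b,b)=f(b)$, and $\operatorname{tr}f$ denotes the sum of the coefficients of the $b_k^2$.

**Proposition 5.** *Let $t=t_0+t_1+t_2+t_3$ be a real polynomial whose homogeneous parts satisfy $|t_i(x)|\le\Lambda\|x\|^i$. Suppose that $t(x)\ge-\|x\|^4$ on $\mathbb R^m$. Then there are a real vector function $h$ and a real function $\chi$ such that*
$$
t(x)=\mathbb E\big[h(X_0,X_1,X_2;X_3)\cdot h(X_0,X_1,X_2;X_4)+\chi(X_0,\dots,X_4)\big] \tag{8}
$$
*whenever $X_0,\dots,X_4$ are i.i.d. points of $[-1,1]^m$ with independent coordinates and mean $x$. They satisfy $|h|^2\le K\Lambda$ and $-K\le\chi\le K\Lambda$, where $K\lesssim1$ depends only on $m$ and $\Lambda$.*

*Proof.* We divide the argument into four steps.

**Step 1: normal form.** Let $\nu$ be the least even integer with $\nu\ge4+\log m$, and put $\Psi(x)=(\sum_kx_k^\nu)^{4/\nu}$. Then $\|x\|^4\le\Psi(x)\le16\|x\|^4$.

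For $x,v$ of unit $\ell_\nu$ norm and complex $|\zeta|\le1/(3\nu)$, Hölder's inequality gives
$$\Big|\sum_k(x_k+\zeta v_k)^\nu-1\Big|\le(1+|\zeta|)^\nu-1<\tfrac12 .$$
By Cauchy's estimates and homogeneity, $|D^i\Psi(x)[v,\dots,v]|\lesssim\|x\|^{4-i}\|v\|^i$ for $i\le4$ and $x\ne0$. In particular $\Psi$ is $C^3$ with Lipschitz third derivative.

The function $P=t+2\Psi$ satisfies $P(x)\ge\|x\|^4$. Let $z$ be a minimiser. Taylor's theorem gives
$$\big|P(z+v)-P(z)-Q_0(v)-T(v)\big|\le\kappa\|v\|^4,\qquad\kappa\lesssim1,$$
with $Q_0$ quadratic and $T$ cubic. The form $T'=t_3-T$ comes from $D^3\Psi(z)$, so $|T'(v)|\lesssim\|z\|\|v\|^3$.

Minimality implies $Q_0(v)+sT(v)+s^2\kappa\|v\|^4\ge0$ for all real $s$. Hence $Q_0\succeq0$ and $T(v)^2\le4\kappa Q_0(v)\|v\|^4$. It follows that $Q_0(v)\le2P(z+v)+6\kappa\|v\|^4$.

Put $Q(v)=Q_0(v)+|v|^2/m$. Both $\|x\|^4$ and $\|z\|^4$ are at most $P(x)$, so
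$$
Q(x-z)+\|z\|^4\lesssim1+P(x)\qquad(x\in\mathbb R^m). \tag{9}
$$
As $P\lesssim\Lambda$ on the cube, $Q(v)\le2Q(v-z)+2Q(-z)\lesssim\Lambda$ there. Thus (5) holds, and we take $R$, $N$ and $\|\cdot\|_*$ from Lemma 4.

**Step 2: an unbiased quadratic substitute.** Choose $1\le\tau\lesssim1$ with
$$(8|\mathcal A|+6)\,e^{-\tau^2/2}\le1/(m\Lambda).$$
Choose $1\le\rho\lesssim1$ with $4\tau(\sum_k|R(v,e_k)|^2)^{1/2}\le\rho$ whenever $\|v\|\le9\tau$.

Let $x_*$ minimise $Q(x_*-z)$ subject to $\|x_*-X_0\|_*\le7\tau$. This point depends only on $X_0$. Put $Z_i=X_i-x_*$, so that $\|Z_i\|\le9\tau$, and define
$$\hat t(b)=t(b)-t_3(b-x_*)+N(b-x_*,Z_1,Z_2)+T'(b-x_*,Z_1,Z_2).$$
This polynomial has degree at most two in $b$. Averaging first over $X_3,X_4$ and then over $X_1,X_2$, and using $N(v,v,v)+T'(v)=t_3(v)$, we get
$$
\mathbb E\,\hat t(X_3,X_4)=t(x). \tag{10}
$$
Property 4 gives $|R(Z_1,Z_2)|\lesssim\sqrt m$, so $|\hat t(X_3,X_4)|\lesssim m\Lambda$ always.

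Call $(X_0,X_1,X_2)$ *regular* if $\|X_i-X_0\|_*\le4\tau$ for $i=1,2$. For a regular triple,
$$
|\hat t(b)|\lesssim\Lambda(1+\|b-x_*\|_*^2),\qquad|\operatorname{tr}\hat t|\lesssim\Lambda . \tag{11}
$$
The first bound uses property 3. The second follows by averaging the quadratic part $t_2(b)+3t_3(x_*,b,b)$ over $b\in\{\pm1\}^m$.

**Step 3: making the substitute nonnegative.** Fix a regular triple. Let $\mathcal F$ be the convex hull of the polynomials
$$\frac{(a\cdot(b-X_0))^2}{16\tau^2}\quad(a\in\mathcal A),\qquad\frac{w\cdot\big(R(b-x_*,b-x_*)-R(Z_1,Z_2)\big)}{\rho}\quad(|w|\le1).$$
As in Gaussian rounding [CW04], we test against the functionals
$$\ell(f)=\mathbb Ef(b)-s\operatorname{tr}f,$$
where $b$ is any Gaussian vector, possibly degenerate, and $0\le s\le2\tau^2$. Put $u=\max_{\phi\in\mathcal F}\ell(\phi)$. We claim that, for some $K_1\lesssim1$,
$$
u\le2\quad\Longrightarrow\quad\ell(\hat t)\ge-K_1(1+s\Lambda). \tag{12}
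$$

Suppose $u\le2$, and write $V=b-x_*$ and $\bar V=\mathbb EV$. Then $\mathbb E(a\cdot(b-X_0))^2\le40\tau^2$ for all $a\in\mathcal A$, so $\mathbb E\|V\|_*^4\lesssim1$ by (P2). Also $\|\mathbb Eb-X_0\|_*\le7\tau$, so the choice of $x_*$ gives $Q(x_*-z)\le\mathbb EQ(b-z)$. With $\mu=1+\mathbb EP(b)\ge1$, (9) yields
$$\mathbb EQ(V)\le4\,\mathbb EQ(b-z)\lesssim\mu,\qquad\|z\|\lesssim\mu^{1/4}.$$

The second family in $\mathcal F$ gives a vector $y$ with $|y|\le2\rho$ and
$$R(Z_1,Z_2)=\mathbb ER(V,V)-s\sum_kR(e_k,e_k)+y .$$
Substituting, we find
$$
\begin{aligned}
\ell(\hat t)=\mu&-\big[1+2\,\mathbb E\Psi(b)+\mathbb Et_3(V)\big]\\
&+\big[\mathbb EN(\bar V,V,V)+Q^{1/2}\bar V\cdot y+T'(\bar V,Z_1,Z_2)\big]\\
&-s\Big[\operatorname{tr}\hat t+\sum_kN(\bar V,e_k,e_k)\Big].
\end{aligned}
$$
By (5), property 3 and Cauchy–Schwarz, each term in the first two brackets has modulus $\lesssim\sqrt\mu$. The sum in the last bracket equals $\mathbb EN(\bar V,g,g)$ for a standard Gaussian $g$. That bracket therefore has modulus $\lesssim\Lambda$, by (5), (11), property 3 and (P2). Minimising over $\mu$ proves (12).

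If instead $u>2$, then $\mathbb E\|V\|_*^2\lesssim u$ by (P2), and (11) gives $|\ell(\hat t)|\lesssim\Lambda u$. Hence there is $\lambda_0\lesssim\Lambda$ such that, in both cases,
$$\max_{0\le\lambda\le\lambda_0,\ \phi\in\mathcal F}\ \ell\big(\hat t+\lambda(\phi-1)\big)+K_1(1+s\Lambda)\ge0 .$$

The polynomials $\lambda(\phi-1)$ form a compact convex set. The expression being maximised is affine in $(\mathbb Eb,\mathbb Ebb^{\mathsf T},s)$, which also ranges over a convex set. By the minimax theorem, one pair $(\lambda,\phi)$ works for every $\ell$. Put
$$G=\hat t+K_1-\lambda(1-\phi).$$
Taking $b$ deterministic, with $s=0$ and then $s=2\tau^2$, gives
$$
G(b)\ge0,\qquad\tau^2\operatorname{tr}G\le\tfrac12G(b)+K_1\tau^2\Lambda\qquad(b\in\mathbb R^m). \tag{13}
$$
A nonnegative quadratic is a squared norm, so $G(b)=|Mb+v_0|^2$ with $Mb+v_0\in\mathbb R^{m+1}$. Note that $\operatorname{tr}G=\sum_k|Me_k|^2$.

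**Step 4: truncation and symmetrisation.** Set $h(X_0,X_1,X_2;b)=Mb+v_0$ if the triple is regular and $G(b)\le K_2\Lambda$, and set $h=0$ otherwise. The threshold $K_2\lesssim1$ is fixed below. Put
$$\chi_0=\hat t(X_3,X_4)-h(X_0,X_1,X_2;X_3)\cdot h(X_0,X_1,X_2;X_4).$$
By (10), identity (8) holds with $\chi_0$ in place of $\chi$. However, so far we only know that $|\chi_0|\lesssim m\Lambda$.

We improve this by Rao–Blackwell averaging. Independently for each coordinate $k$, permute the five numbers $X_{0k},\dots,X_{4k}$ uniformly at random. Let $\chi$ be the average of $\chi_0$ over these permutations. The joint law of the points is invariant, so (8) still holds.

To bound $\chi$, fix *any* five points of the cube and permute them in this way. For $i\ne j$, condition on the other three points and on the unordered pairs $\{X_{ik},X_{jk}\}$. The coordinates of $X_i-X_j$ then have independent uniform signs and moduli at most $2$. By (P1), the following all hold except with probability at most $1/(m\Lambda)$:

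* $\|X_i-X_0\|_*\le4\tau$ for $i=1,\dots,4$. In particular the triple is regular.
* $|R(Z_3,Z_4)-R(Z_1,Z_2)|\le\rho$. Here we write the difference as $R(X_3-X_1,Z_4)+R(Z_1,X_4-X_2)$.
* $|MD|^2\le\tau^2\operatorname{tr}G$, where $D=(X_3-X_4)/2$. Here we use that $M$ depends only on $X_0,X_1,X_2$.

On this event $|\phi(X_3,X_4)|\le1$, so $G(X_3,X_4)\le\hat t(X_3,X_4)+K_1\lesssim\Lambda$ by (11) and polarisation. With $\bar X=(X_3+X_4)/2$, (13) gives
$$G(\bar X)=G(X_3,X_4)+|MD|^2\le G(X_3,X_4)+\tfrac12G(\bar X)+K_1\tau^2\Lambda .$$
Thus $G(\bar X)$ and $|MD|^2$ are $\lesssim\Lambda$, and so are $G(X_3)$ and $G(X_4)$. Choose $K_2$ so that neither value of $h$ is truncated on this event. There we have
$$\chi_0=-K_1+\lambda\big(1-\phi(X_3,X_4)\big)\in[-K_1,\,2\lambda_0].$$
The exceptional permutations contribute $\lesssim1$ to the average, which proves the bounds on $\chi$. ∎

### 3.3 General polynomials

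**Proposition 6.** *Let $q$ be a trigonometric polynomial of degree at most $d$ with $0\le q\le1$, and let $0<\delta\le1$. Then $q+\delta$ is a sampled square of height $B$, for parameters satisfying*
$$B,\ r\le C\log^C(2m/\delta),\qquad n\le Cd\,\delta^{-1/4}\log^C(2m/\delta),$$
*with $n$ large enough for (4).*

*Proof.* Take $n=\lceil Cd\Lambda^{1/4}\rceil$, $r=3+\lceil\log(m\Lambda)\rceil$ and $\beta=16/n$, with $C$ so large that $d\beta\le\Lambda^{-1/4}$. By (3), $\Pr(\|\xi\|>\beta/2)\le1/\Lambda$.

Consider six samples $Y=\theta+\xi$ and $Y_0,\dots,Y_4$. Put $X_i=(Y_i-Y)/\beta$, with differences taken in $(-\pi,\pi]^m$. Let $\mathcal S$ be the event that all $X_i$ lie in $[-1,1]^m$. It depends only on the noise. Given $Y$ and $\mathcal S$, the $X_i$ are i.i.d. with independent coordinates, and their mean $x$ depends only on $\xi$.

For real $g$ of degree at most $d$, let $t_{g,y}$ be the cubic Taylor polynomial at $0$ of $v\mapsto g(y+\beta v)$. Define
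$$\mathcal Mg(\theta)=\mathbb E\big[\mathbf 1_{\mathcal S}\,t_{g,Y}(x)\big].$$
This is a weighted average of translates of derivatives of $g$, so $\mathcal M$ is linear and does not increase the degree.

Except with probability at most $6/\Lambda$, the event $\mathcal S$ holds and $\|\xi\|\le\beta/2$. For such $\xi$, the conditioning restricts each noise coordinate of $Y_i$ to an interval containing $[-\beta/2,\beta/2]$ and contained in $[-3\beta/2,3\beta/2]$. Symmetry of the noise then gives $\|\xi+\beta x\|\le C\beta/\Lambda$. By (2), $|t_{g,Y}(x)-g(\theta)|\le C\|g\|_\infty/\Lambda$. Since $|t_{g,y}|\le3\|g\|_\infty$ on the cube in all cases,
$$\|\mathcal Mg-g\|_\infty\le\eta\|g\|_\infty,\qquad\eta=C/\Lambda .$$

We remove this error by inverting $\mathcal M$, following the kernel method of Fang and Fawzi [FF21]. For $\eta\le1/4$, the polynomial $g=\mathcal M^{-1}q+2\eta$ satisfies $0\le g\le2$ and $\mathcal Mg=q+2\eta\Pr(\mathcal S)$. By (2), Proposition 5 applies to $\frac\Lambda2t_{g,y}$ for every $y$.

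Extend the resulting functions $h_y$ and $\chi_y$ by zero whenever an argument leaves the cube, and set
$$H=\sqrt{2/\Lambda}\ \Big(h_Y\big(X_0,X_1,X_2;(Y'-Y)/\beta\big),\ \sqrt{\chi_Y(X_0,\dots,X_4)+K}\Big).$$
Then $|H|\lesssim1$. The squared norm of a mean is the expected inner product of two independent copies, so (8) gives the exact identity
$$\mathbb E_{\mathbf Y}|\mathbb E_{Y'}H|^2=\mathcal Mg+2K/\Lambda=q+2\eta\Pr(\mathcal S)+2K/\Lambda .$$
The added term is independent of $\theta$ and is $\lesssim1/\Lambda$. It is at most $\delta$ for $\Lambda=C\delta^{-1}\log^C(2m/\delta)$. Appending a constant component to $H$ makes it equal to $\delta$. ∎

A sampled square is the squared norm of a trigonometric polynomial of degree at most $7rn$ in each variable, with coefficients in a Hilbert space. Proposition 6 therefore also shows that $q+\delta$ is a sum of squares of degree $\tilde O(d\,\delta^{-1/4})$ in each variable.

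## 4 Information extraction

It remains to move the result from the sample registers into a single amplitude. Completing the target to a vector of constant norm and then amplifying is also the strategy of [W+26]. The advantage of a sampled square is that this vector can be prepared from a constant number of samples.

**Lemma 7.** *Let $p$ have degree at most $d$, with $|p|\le1$ and $n\ge Cd$. Suppose that $\alpha^2-|p|^2$ is a sampled square of height $B\ge1$, where $1\le\alpha\le2$. Then $p/\alpha$ can be loaded with $O(Bmrn)$ queries.*

*Proof.* Choose an integer $l=O(B)$ such that
$$B'=\alpha\Big/\sin\frac{\pi}{4l+2}\ \ge\ \sqrt{4+B^2}.$$
Take $\tilde p$ from (4). Consider the operator on $\mathcal H^{\otimes7}$ that multiplies by the vector function $(\tilde p(y'),H(\mathbf y,y'))/B'$ and then projects the last register onto $\mathcal H$. It is a contraction with finite-dimensional domain. It is therefore a block of a data-independent unitary on finite-dimensional registers, enlarged if necessary.

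Prepare $\varphi_\theta^{\otimes7}$, apply this unitary, and undo the preparation of the last register. In the designated block, with the last register equal to zero, we obtain
$$\frac1{B'}\,\varphi_\theta^{\otimes6}(\mathbf y)\,\big(p(\theta),\ \mathbb E_{Y'}H(\mathbf y,Y')\big).$$
Its norm is $\alpha/B'=\sin\frac\pi{4l+2}$ for every $\theta$. Hence $l$ rounds of amplitude amplification [BHMT02] prepare the normalised vector exactly. Its first component is $(p(\theta)/\alpha)\,\varphi_\theta^{\otimes6}$. Undoing the six remaining preparations leaves amplitude $p(\theta)/\alpha$ on the zero state. ∎

*Proof of the upper bound in Theorem 1.* Apply Proposition 6 to $q=1-|p|^2$, which has degree at most $2d$. Append the constant $\sqrt{\delta+\delta^2}$ to $H$, and apply Lemma 7 with $\alpha=1+\delta$. ∎

Each oracle is called $\tilde O(d\,\delta^{-1/4})$ times. The output is again directly embedded, so the read-out methods of [M+21] apply to it.

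## 5 Examples

We now construct operations that prove the lower bound. Parity constraints were used in [W+26] to obtain the factor $md$, and a nonnegative quartic that is not a sum of squares was used in [B+26] to obtain the exponent $1/4$. We show that the two effects multiply.

### 5.1 Two cubics on the Boolean cube

**Lemma 8.** *There is an absolute $c_0>0$ with the following property. For each $m\ge3$ there are an integer $\kappa\ge\max(2,c_0m)$, a real multilinear cubic $\Phi$, and a linear functional $\mathcal L$ on real functions on $\{\pm1\}^m$ such that:*

* *$\Phi\ge0$ on $\{\pm1\}^m$, and the moduli of its coefficients sum to at most $2$;*
* *$\mathcal L1=1$, $\mathcal L\Phi\le-c_0$ and $|\mathcal Lf|\le2^m\max|f|$;*
* *$\mathcal L(g^2)\ge0$ whenever $\deg g\le\kappa$.*

*Proof.* For large $m$ we use the theorem of Grigoriev and Schoenebeck [Gri01, Sch08]. It gives a system of equations $v_iv_jv_k=b_{ijk}\in\{\pm1\}$, of which no assignment satisfies more than three quarters. It also gives a functional $\mathcal L$ on multilinear polynomials of degree at most $2\kappa$, with $\kappa=\Omega(m)$, such that $\mathcal L1=1$, $\mathcal L$ is nonnegative on squares of polynomials of degree at most $\kappa$, and $\mathcal L(v_iv_jv_k)=b_{ijk}$ for every equation.

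By Cauchy–Schwarz, $\mathcal L$ has modulus at most one on monomials. Extend it by zero to monomials of higher degree. Let $\Phi$ be $\frac12$ minus the average of $b_{ijk}v_iv_jv_k$ over the equations. Then $\Phi\ge0$ and $\mathcal L\Phi=-\frac12$.

For the remaining values of $m$ we use Hilbert's eight-point argument (see [Rez07]). Set all but three variables equal to $1$, write $\mathbf 1=(1,1,1)$, and take
$$\kappa=2,\qquad\Phi=\tfrac18\prod_{i=1}^3(1+v_i),\qquad48\,\mathcal Lf=7\sum_{v\ne\mathbf 1}f(v)-f(\mathbf 1).$$
Every quadratic $g$ satisfies $\sum_vv_1v_2v_3\,g(v)=0$, so $\mathcal L(g^2)\ge0$ by Cauchy–Schwarz. Finally $\mathcal L\Phi=-1/48$. ∎

### 5.2 The most expensive operations

*Proof of the lower bound in Theorem 1.* Write $\Phi=\sum_I\Phi_I\prod_{i\in I}x_i$. By continuity and comparison of growth rates, there is an absolute $A$ such that, for $|I|\le3$ and real $x$,
$$\Big|\prod_{i\in I}|x_i|-1\Big|\le\frac{c_0}4+A\sum_{i\in I}(x_i^2-1)^2 .$$
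Define the quartic
$$U(x)=\Phi(x)+\frac{c_0}2+A\sum_I|\Phi_I|\sum_{i\in I}(x_i^2-1)^2 .$$
Comparing $x$ with its vector of signs shows that $U\ge0$ on $\mathbb R^m$. Moreover $U(x)\le C_1\max(1,\|x\|)^4$ for an absolute $C_1$, and $\mathcal LU\le-c_0/2$.

Put $\delta_0=c_0/(4C_1)$ and $\sigma=(\delta/\delta_0)^{1/4}=\sin s$, with $0<s\le\pi/2$. Let $T_D$ be the Chebyshev polynomial of degree $D=\lfloor d/4\rfloor$. Our example is
$$F(f)=1-\frac{\sigma^4}{C_1}\,U\Big(\frac{T_D(f_1)}\sigma,\dots,\frac{T_D(f_m)}\sigma\Big).$$
It has degree at most $d$, and $0\le F\le1$ on the cube.

Suppose that $\nu$ queries load $F/(1+\delta)$ for $J=1$. The output state $\psi(\theta)$ is a unit-norm trigonometric polynomial of degree at most $\nu$, and
$$\tfrac12\big|\psi(\theta)-|0\rangle\big|^2=1-\frac{F(\cos\theta)}{1+\delta}.$$
This holds on $[0,\pi]^m$, and hence everywhere by analyticity. Substitute $\theta_k=(\pi/2-sv_k)/D$. A constant multiple $w(v)$ of $\psi-|0\rangle$ then satisfies
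$$|w(v)|^2=U\Big(\frac{\sin sv_1}{\sin s},\dots,\frac{\sin sv_m}{\sin s}\Big)+\frac{c_0}4 .$$
Consequently
$$
\mathcal L|w|^2\le-c_0/4,\qquad|w(v)|\le C(1+\|v\|^2). \tag{14}
$$

Assume that $\nu s/D\le\omega:=\gamma\kappa$, for a small absolute $\gamma>0$. For $v\in\{\pm1\}^m$, the function $f(\zeta)=w(\zeta v)$ has frequencies in $[-\omega,\omega]$. Therefore $f=f*\omega k(\omega\,\cdot)$, where $k$ is a fixed Schwartz function whose Fourier transform equals one on $[-1,1]$.

The weight $W(\zeta)=1+\omega^{-2}+\zeta^2$ obeys $W(\zeta-y)\le2W(\zeta)(1+\omega^2y^2)$. Differentiating the convolution thus gives $\sup|f'|/W\le C\omega\sup|f|/W$, and this inequality can be iterated.

Let $w_\kappa$ be the Taylor polynomial of $w$ at $0$ of degree $\kappa$. By (14), on $\{\pm1\}^m$ we have
$$|w-w_\kappa|\le C(1+\omega^{-2})\frac{(C\omega)^{\kappa+1}}{(\kappa+1)!}\le C(C\gamma)^{\kappa-1}.$$
Since $\mathcal L|w_\kappa|^2\ge0$, it follows that $\mathcal L|w|^2\ge-C\,2^m(C\gamma)^{\kappa-1}$. As $\kappa-1\ge c_0m/2$, a small enough absolute $\gamma$ contradicts (14). Hence $\nu>\gamma\kappa D/s\ge c\,md\,\delta^{-1/4}$. ∎

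## 6 Discussion and conclusion

Every bounded polynomial operation on directly embedded arrays can be performed exactly and with almost no loss of amplitude, at a worst-case price of $\tilde\Theta(md\,\delta^{-1/4})$ queries. For each fixed $m\ge3$, with $d\ge4$ and small $\delta$, the price is $\Theta(d\,\delta^{-1/4})$.

These statements concern queries. The other gates do not depend on the length of the arrays, but their number may be exponential in $m$, as may the description of $F$. We have not optimised the power of the logarithm, and the bound $O(md\,\delta^{-1/2})$ of [W+26] remains better when $1/\delta$ is at most a small power of $\log m$. We leave open the case $m=2$, the removal of the logarithms from Theorem 1, and the extension of our upper bounds to arbitrary block encodings.

## Appendix A Details on a fixed number of arrays

When powers of $m$ are affordable, a Euclidean argument replaces Proposition 5. See [ZC26] for related results on regularised quartics.

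**Lemma 9.** *If $t$ has degree at most three and $t(u)+|u|^4\ge0$ on $\mathbb R^m$, then $t+Cm|u|^4$ is a sum of squares of quadratics.*

*Proof.* The cone of such sums is closed, so we may assume that $t+|u|^4$ has positive infimum. For $\kappa>0$, let $P=t+|u|^4+\kappa|u|^2$ attain its minimum $\mu$ at $z$. Then $\mu\ge\kappa|z|^2$. With $v=u-z$, minimality gives
$$P=\mu+Q(v)+T(v)+|v|^4,\qquad Q\succeq0,\qquad T(v)^2\le4Q(v)|v|^4 .$$

Rotate so that $Q=\sum\lambda_iv_i^2$ with decreasing $\lambda_i$, and let $v^{(i)}=(0,\dots,0,v_i,\dots,v_m)$. On the span of $e_i,\dots,e_m$, the trilinear form $T$ has norm at most $C\sqrt{\lambda_i}$, by polarisation. Hence
$$T(v^{(i)})-T(v^{(i+1)})=2\sqrt{\lambda_i}\,v_iR_i(v)$$
for quadratic forms $R_i$ with $|R_i(v)|\le C_2|v|^2$, where $C_2$ is absolute. Therefore
$$Q+T+C_2^2m|v|^4=\sum_i(\sqrt{\lambda_i}v_i+R_i)^2+\sum_i(C_2|v|^2-R_i)(C_2|v|^2+R_i)$$
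is a sum of squares. So is
$$8|u|^4+8|z|^4-|v|^4=4(|u|^2-|z|^2)^2+|u+z|^2(2|u|^2+2|z|^2+|v|^2).$$

Put $A=8C_2^2m$. Combining these two sums with $|v|^4$ and $A(|u|^2-\kappa/(2A))^2$ shows that
$$t+(1+2A)|u|^4+\big(A|z|^4+\kappa^2/(4A)-\mu\big)$$
is a sum of squares. As a function of $\kappa$, the minimum $\mu$ is concave and lies between two positive constants. We can thus choose $\kappa$ with $\kappa^2=2A\mu$. Then $A|z|^4\le\mu/2$ and $\kappa^2/(4A)=\mu/2$, so the last bracket is nonpositive. ∎

*Proof of Theorem 2.* Take $M=\lceil m^{3/4}\rceil d$, $n=\lceil CM\delta^{-1/4}\rceil$ and $r=3+\lceil\log m\rceil$. Define
$$s(u)_k=\frac{8\sin Mu_k-\sin2Mu_k}{6M}.$$
Then $\|s(u)\|\le C\min(\|u\|,1/M)$ and $\|s(u)-u\|\le CM^3\|u\|^4$.

For real $g$ of degree at most $2d$, now let $t_{g,y}$ be the cubic Taylor polynomial of $u\mapsto g(y+u)$. Put $\mathcal Mg(\theta)=\mathbb E\,t_{g,Y}(s(\theta-Y))$. This operator does not increase the degree and fixes constants. By (2) and (3), $\|\mathcal M-I\|\le\eta=C(M/n)^4$, which we may take to be at most $1/4$.

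With $q=1-|p|^2$, the polynomial $g=\mathcal M^{-1}q+2\eta$ satisfies $0\le g\le2$. So $t_{g,y}(u)\ge-2d^4|u|^4$ by (2). Lemma 9 gives
$$t_{g,y}(s(\theta-y))+Cmd^4|s(\theta-y)|^4=|w_y(\theta)|^2,$$
where $w_y$ is a vector trigonometric polynomial of degree at most $4M$. It is bounded by an absolute constant, because $m^3d^4\le M^4$. Moreover
$$\mathbb E|w_Y(\theta)|^2=q(\theta)+2\eta+Cmd^4\,\mathbb E|s(\xi)|^4 .$$
The added term is a constant of size $O((M/n)^4)$, which is at most $\delta$ by the choice of $n$.

Take $H=\tilde w_Y(Y')$ from (4), and append a constant component. This exhibits $(1+\delta)^2-|p|^2$ as a sampled square of height $O(1)$. Lemma 7 then loads $F/(1+\delta)$ with $O(mrn)$ queries. ∎

## References

[ACGN23] J. van Apeldoorn, A. Cornelissen, A. Gilyén, G. Nannicini. Quantum tomography using state-preparation unitaries. SODA 2023.

[B+26] A. Taveira Blomenhofer, S. Gribling, D. Henrion, M. Korda, P. Kumar, V. Magron, L. Slot, L. F. Vargas, J. Vera. Optimal degree bounds for sum-of-squares representations. arXiv:2610.24638.

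[BHMT02] G. Brassard, P. Høyer, M. Mosca, A. Tapp. Quantum amplitude amplification and estimation. Contemp. Math. 305 (2002).

[Bon81] J.-M. Bony. Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires. Ann. Sci. École Norm. Sup. 14 (1981).

[BSS23] Y. Borns-Weil, T. Saffat, Z. Stier. A quantum algorithm for functions of multiple commuting Hermitian matrices. arXiv:2302.11139.

[CW04] M. Charikar, A. Wirth. Maximizing quadratic programs: extending Grothendieck's inequality. FOCS 2004.

[FF21] K. Fang, H. Fawzi. The sum-of-squares hierarchy on the sphere and applications in quantum information theory. Math. Program. 190 (2021).

[FP78] C. Fefferman, D. H. Phong. On positivity of pseudo-differential operators. Proc. Natl. Acad. Sci. USA 75 (1978).

[GMF21] N. Guo, K. Mitarai, K. Fujii. Nonlinear transformation of complex amplitudes via quantum singular value transformation. arXiv:2107.10764.

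[Gri01] D. Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. Theoret. Comput. Sci. 259 (2001).

[GSLW19] A. Gilyén, Y. Su, G. H. Low, N. Wiebe. Quantum singular value transformation and beyond. STOC 2019.

[Jan97] S. Janson. *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.

[JWYZ26] M. Jing, X. Wang, Z. Yu, L. Zhang. Multivariate quantum signal processing with optimal query complexity. arXiv:2610.03393.

[Low26] G. H. Low. Multivariate quantum signal processing. arXiv:2610.01125.

[M+21] A. Manzano, D. Musso, Á. Leitao, A. Gómez, C. Vázquez, G. Ordóñez, M. Rodríguez-Nogueiras. Quantum arithmetic for directly embedded arrays. arXiv:2107.13872.

[Pin94] I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. Ann. Probab. 22 (1994).

[RC22] Z. M. Rossi, I. L. Chuang. Multivariable quantum signal processing (M-QSP): prophecies of the two-headed oracle. Quantum 6, 811 (2022).

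[Rez07] B. Reznick. On Hilbert's construction of positive polynomials. arXiv:0707.2156.

[RR23] A. G. Rattew, P. Rebentrost. Non-linear transformations of quantum amplitudes: exponential improvement, generalization, and applications. arXiv:2309.09839.

[Sch08] G. Schoenebeck. Linear level Lasserre lower bounds for certain k-CSPs. FOCS 2008.

[W+26] C. Wang, X.-N. Zhuang, M. Dou, Z.-Y. Chen, G.-P. Guo. Multivariate quantum signal processing on commuting Hermitian operators. arXiv:2612.38137.

[ZC26] W. Zhu, C. Cartis. Sufficiently regularized nonnegative quartic polynomials are sum-of-squares. arXiv:2601.20418.
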